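\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{\textbf{A Shephard--Todd--Solomon formula for permutation
representations of reflection groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\lL{{\mathcal L}}
\def\Abs{{\rm Abs}}
\def\Fix{{\rm Fix}}
\def\cd{{\rm cd}}
\def\cork{{\rm cork}}
\def\T{{\tt{T}}}
\newcommand{\qed}{\hfill $\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
Athanasiadis and Roichman attached an absolute order to every transitive
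action of a finite Coxeter group $W$ and asked when its rank generating
polynomial divides that of $W$. It is shown here that the
Shephard--Todd--Solomon factorization is a special case of a product
formula for complete intersections of linear subspaces, and a necessary
and sufficient condition for this formula is given. A factorization for
orbits of regular eigenspaces of reflection groups follows. It explains
the known quasi-modular subgroups and produces new actions with the
divisibility property, whose stabilizers are complex reflection groups.
As an application, the question is settled for all transitive subgroups,
and for all primitive actions, of the symmetric groups.
\end{abstract}

\section{Introduction}

Two classical theorems govern the absolute order on a finite Coxeter
group $W$. Carter's lemma \cite{Carter} identifies the rank of an element
with the codimension of its fixed space. The theorem of Shephard and Todd
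\cite{ST}, proved uniformly by Solomon \cite{Solomon}, factors the
generating polynomial of this codimension as $\prod (1+e_iq)$, where the
$e_i$ are the exponents of $W$; see \cite[Chapter 2]{Armstrong} for
background. Guided by the Bruhat orders of Rains and Vazirani \cite{RV},
Athanasiadis and Roichman \cite{AR} extended the absolute order to
transitive $W$-sets and asked when its rank generating polynomial divides
this product. They found two kinds of point stabilizers for which it does.
Modular reflection subgroups are accounted for by Stanley's factorization
theorem for geometric lattices \cite{Stanley}. The quasi-modular subgroups
$B_{n-1} \subset D_n$ and $B_n \subset S_{2n}$, on the other hand, were
handled by two unrelated computations.

This paper extends both classical theorems to permutation representations
and thereby finds the mechanism behind the second kind of example. The
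group $W$ may be viewed as the set of graphs of its elements, whose union
is a complete intersection. We determine exactly which generically reduced
complete intersections of linear subspaces obey a product formula
(Theorem \ref{thm:ci}), and deduce a criterion for the orbits of
Springer's regular eigenspaces in any complex reflection group (Theorem
\ref{thm:eigen}). For Coxeter groups, an analogue of Carter's lemma turns
the product formula into a factorization of the rank generating polynomial
(Theorem \ref{thm:main}). This covers the two quasi-modular families and
gives new examples in types $B$, $D$, $E_6$, $E_8$, $F_4$ and $H_4$.
In the opposite direction, we prove that among the transitive subgroups
of the symmetric groups, divisibility holds for exactly four infinite
families and three sporadic groups (Theorem \ref{thm:trans}). We do not
classify all subgroups with the divisibility property; the obstacle is
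described in Section \ref{sec:remarks}.

\section{Basic concepts}
\label{sec:basic}

Let $W$ be a finite Coxeter group with set of reflections $\T$, exponents
$e_1,\dots,e_n$ and alternating subgroup $W^+$. Let $X$ be a transitive
$W$-set with base point $x_0$ and let $H$ be the stabilizer of $x_0$.
Following \cite{AR}, we write $\ell_\T(x)$ for the least number of
reflections whose product carries $x_0$ to $x$. The \emph{absolute order}
$\Abs(X)$ has a cover relation $x < tx$ whenever $t \in \T$ and
$\ell_\T(tx) = \ell_\T(x)+1$. Its rank generating polynomial is
$X_\T(q) = \sum_{x \in X} q^{\ell_\T(x)}$. For the regular action,
\begin{equation} \label{eq:sts}
W_\T(q) \ = \ \prod_{i=1}^n \, (1+e_iq).
\end{equation}

\begin{question}[{\cite[Question 2.5]{AR}}] \label{que:main}
When is $X_\T(q)$ a divisor of $W_\T(q)$?
\end{question}

We call $H$ a \emph{dividing subgroup} if it is. Let $\delta(H)$ be
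$|\T|$ minus the number of distinct cosets $tH \ne H$ with $t \in \T$.
Comparing values at $q=1$ and coefficients of $q$ in (\ref{eq:sts}) gives
part (a) of the following lemma. Part (b) holds because, under its
hypothesis, $(-1)^{\ell_\T(wx_0)} = \det(w)$ for all $w \in W$.

\begin{lemma} \label{lem:nec}
{\rm (a)} If $H$ is dividing, then there is a partition
$\{1,\dots,n\} = I \sqcup J$ such that
\[ X_\T(q) = \prod_{i \in I} (1+e_iq), \qquad
|H| = \prod_{j \in J} (1+e_j), \qquad \delta(H) = \sum_{j \in J} e_j. \]
{\rm (b)} If $H \subseteq W^+ \ne W$, then $X_\T(-1) = 0$.
\end{lemma}

A reflection subgroup $K$ is \emph{modular} \cite[Definition 3.2]{AR} if
each left coset has a representative $w$ with $\ell_\T(wu) = \ell_\T(w) +
\ell_\T(u)$ for all $u \in K$. For instance, $S_k$ is modular in $S_n$
\cite[Example 3.19]{AR}. Two constructions produce new examples from old.

\begin{lemma} \label{lem:constr}
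{\rm (a)} If $H$ lies in a modular reflection subgroup $K$ of $W$, then
$(W/H)_\T(q) = (W/K)_\T(q) \, (K/H)_\T(q)$.

{\rm (b)} If $H$ contains a reflection and $H^+ = H \cap W^+$, then
$(W/H^+)_\T(q) = (1+q) \, (W/H)_\T(q)$.
\end{lemma}

\noindent
\emph{Proof.}
By Carter's lemma, absolute length in $K$ is the restriction of that in
$W$. With $w$ as above we have $\ell_\T(wuH) = \ell_\T(w) + \ell_\T(uH)$
for $u \in K$, which gives (a). For (b), let $t \in H \cap \T$ and let
$w$ be a shortest element of $wH$. Then $wH$ splits into $wH^+$ and
$wtH^+$, whose lengths are $\ell_\T(w)$ and, by parity, $\ell_\T(w)+1$.
\qed

\section{Complete intersections of subspaces}
\label{sec:ci}

This section proves a product formula in which no group appears. Let $V$
be an $n$-dimensional vector space over an algebraically closed field
$\KK$ and let $f_1,\dots,f_c$ be homogeneous polynomials on $V$, of degrees
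$e_1+1,\dots,e_c+1$. We make two assumptions throughout the section:
\begin{itemize}
\itemsep=0pt
\item the common zero set of the $f_i$ is a union of finitely many distinct
linear subspaces $E_x$, $x \in X$, each of dimension $m = n-c \ge 1$;
\item the differentials $df_1,\dots,df_c$ are linearly independent at some
point of each $E_x$.
\end{itemize}
Fix one of these subspaces and call it $E$. For $x \in X$ and $v \in E$ set
\[ \cd(x) = m - \dim (E \cap E_x), \qquad
\cork(v) = c - {\rm rank} \, (df_1(v),\dots,df_c(v)). \]

\begin{theorem} \label{thm:ci}
The identity
\begin{equation} \label{eq:ci}
\sum_{x \in X} q^{\cd(x)} \ = \ \prod_{i=1}^c \, (1+e_iq)
\end{equation}
holds if and only if, for every $j$, the set $\Sigma_j = \{v \in E:
\cork(v) \ge j\}$ is empty or has codimension at least $j$ in $E$.
Otherwise, the left-hand side is smaller than the right-hand side for every
integer $q \ge 2$.
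\end{theorem}

The proof uses two forms of B\'ezout's theorem \cite[Proposition 8.4 and
Example 12.3.1]{Fulton}. Consider an intersection of $c$ hypersurfaces in
projective space. The sum of the degrees of its irreducible components is
at most the product of the degrees of the hypersurfaces. Equality holds if
every component has codimension $c$ and the intersection is transverse at
some point of each component. We apply these statements to a weighted form
of the deformation to the normal cone of $E$ \cite[Chapter 5]{Fulton}.

\bigskip
\noindent
\emph{Proof of Theorem \ref{thm:ci}.}
Choose a subspace $N$ complementary to all the $E_x$. Then $E_x$ is the
graph of a linear map $A_x: E \to N$ of rank $\cd(x)$. Identify $E$ with
$\KK^m$, fix an integer $q \ge 2$ and write $y^{[q]} =
(y_1^q,\dots,y_m^q)$. The map $y \mapsto y^{[q]}$ is finite and surjective.
Since $f_i$ vanishes on $E$,
\[ G_i(y,u,s) \ := \ s^{1-q} \, f_i \big( y^{[q]} + s^{q-1} u \big),
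\qquad (y,u,s) \in E \oplus N \oplus \KK, \]
is a polynomial. It is homogeneous of degree $q(e_i+1)-(q-1) = 1+e_iq$.
Let $Y \subseteq \PP^n$ be the common zero set of $G_1,\dots,G_c$. Each
of its components has dimension at least $m$.

In the chart $s=1$, the set $Y$ is the union of the graphs $u = A_x y^{[q]}$.
Their closures $Y_x$ are distinct components of $Y$ of dimension $m$. At
a general point of $E_x$ the common kernel of the $df_i$ is $E_x$, which
meets $N$ trivially. Hence the matrix $(\partial G_i / \partial u)$ is
invertible at a general point of $Y_x$, and the intersection is transverse
there.

We claim that $\deg Y_x = q^{\cd(x)}$. In the projective space
$\PP(E \oplus A_x(E) \oplus \KK)$, of dimension $m + \cd(x)$, the vector
equation $s^{q-1}u = A_x y^{[q]}$ amounts to $\cd(x)$ equations of degree
$q$. They cut out the graph transversally in the chart $s=1$. For $s=0$
they read $A_x y^{[q]} = 0$, with $u \in A_x(E)$ arbitrary, and so define a
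projective set of dimension $m-1$. Thus they have no component in the
hyperplane $s=0$, and the claim follows from B\'ezout's theorem.

It remains to examine the intersection of $Y$ with this hyperplane. We have
$G_i(y,u,0) = df_i(y^{[q]})(u)$. For $v \in E$ the forms $df_i(v)$ vanish
on $E$, so their common kernel in $N$ has dimension $\cork(v)$. Therefore
\[ \dim \, (Y \cap \{s=0\}) \ = \
\max_{j: \, \Sigma_j \ne \emptyset} \, (\dim \Sigma_j + j) - 1. \]
If the condition of the theorem holds, this number is less than $m$. Then
the $Y_x$ are the only components of $Y$, and B\'ezout's theorem gives
(\ref{eq:ci}) for every integer $q \ge 2$, hence identically. If the
condition fails, this number is at least $m$. Since each $Y_x$ meets the
hyperplane in dimension $m-1$, the set $Y$ then has a further component,
and B\'ezout's inequality gives $\sum_x q^{\cd(x)} < \prod_i (1+e_iq)$.
\qed

\begin{remark} \rm
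For $m=c=2$, the coefficient of $q$ in (\ref{eq:ci}) counts the lines which
meet a given line of a complete intersection in $\PP^3$. For configurations
with planar singularities, this count is contained in a theorem of
Benedetti, Di Marca and Varbaro \cite{BDV}.
\end{remark}

\section{Regular eigenspaces}
\label{sec:eigen}

This section applies Theorem \ref{thm:ci} to reflection groups and then
relates the statistic $\cd$ to the absolute order.

\subsection{Complex reflection groups}

In this subsection $W$ is any finite reflection group on a complex vector
space $V$ of dimension $n$. A vector is \emph{regular} if it lies on no
reflecting hyperplane. Let $\sigma \in GL(V)$ be an element of finite order
which normalizes $W$, and let $E$ be an eigenspace of $\sigma$, with
eigenvalue $\zeta$, which contains a regular vector. We call $E$ a
\emph{regular eigenspace} and write $N$ for the sum of the other
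eigenspaces.

Put $\theta = \zeta^{-1}\sigma$. Choose basic invariants $f_1,\dots,f_n$ of
$W$ which are eigenvectors of $\theta$, let $e_i + 1$ be the degree of
$f_i$, and set
\[ I \ = \ \{ i: f_i \circ \theta \ne f_i \}. \]
Let $X$ be the set of $W$-conjugates of $\sigma$, with base point $x_0 =
\sigma$, so that $H$ is the centralizer of $\sigma$ in $W$. For $x = w
\sigma w^{-1}$ put $E_x = wE$. For $v \in V$, let $W_v$ be the stabilizer
of $v$ and let $V_v$ be the $W_v$-stable complement of $\Fix(W_v)$. We use
the following results of Springer \cite[\S\S 3, 4, 6]{Springer} and
Steinberg \cite{St60, St64}.

\begin{fact} \label{fact:springer}
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] We have $\dim E = n - |I|$. The common zero set of the
$f_i$ with $i \in I$ equals both $\bigcup_{w \in W} wE$ and
$\bigcup_{w \in W} \Fix(w\theta)$.
\item[{\rm (b)}] The group $H$ is the setwise stabilizer of $E$. It acts
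faithfully on $E$ as a reflection group with exponents $e_j$, $j \notin I$.
\item[{\rm (c)}] Each $W_v$ is generated by reflections, and the common
kernel of $df_1(v),\dots,df_n(v)$ is $V_v$.
\end{itemize}
\end{fact}

\begin{theorem} \label{thm:eigen}
The identity
\begin{equation} \label{eq:eigen}
\sum_{x \in X} q^{\cd(x)} \ = \ \prod_{i \in I} \, (1+e_iq)
\end{equation}
holds if and only if $\dim (N \cap V_v) \le \dim (E \cap V_v)$ for every
$v \in E$.
\end{theorem}

\noindent
\emph{Proof.}
Every $E_x$ contains a regular vector. By Fact \ref{fact:springer}, the
polynomials $f_i$, $i \in I$, therefore satisfy the assumptions of Section
\ref{sec:ci}. Let $v \in E$. For $j \notin I$ the linear form $df_j(v)$ is
$\theta$-invariant, so it vanishes on $N$. Hence the common kernel in $N$
of the $df_i(v)$ with $i \in I$ is $N \cap V_v$, and $\cork(v) = \dim (N
\cap V_v)$.

Now partition $E$ according to the stabilizer. The part containing $v$ is
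open in $E \cap \Fix(W_v)$. Its codimension in $E$ is $\dim(E \cap V_v)$,
because $\theta$ preserves the decomposition $V = V_v \oplus \Fix(W_v)$.
The result follows from Theorem \ref{thm:ci}.
\qed

\begin{example} \rm
(a) Let $W = P \times P$ for a reflection group $P$, let $\sigma$ exchange
the factors and let $E$ be the diagonal. The $E_x$ are the graphs of the
elements of $P$, and the two dimensions in Theorem \ref{thm:eigen} are
always equal. Equation (\ref{eq:eigen}) is the Shephard--Todd--Solomon
formula for $P$.

(b) Let $W = G(r,1,2k)$ with $r \ge 2$, let $\xi^r = -1$, and let
$\sigma$ send each pair of coordinates $(z_{2i-1}, z_{2i})$ to $(\xi z_{2i},
\xi^{-1} z_{2i-1})$. With $E = \Fix(\sigma)$, the $E_x$ are the
$r^k(2k-1)!!$ standard linear subspaces of the Fermat hypersurface $\sum
z_i^r = 0$. For $v \in E$, the group $W_v$ is the product of some
$G(r,1,2j)$ and of symmetric groups which $\sigma$ exchanges in pairs. So
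the involution $\sigma$ has trace zero on $V_v$, and
\[ \sum_{x \in X} q^{\cd(x)} \ = \ \prod_{i=1}^k \,
\big( 1 + (2ir-r-1) q \big). \]
For $r=3$ and $k=2$ this is the count $1 + 10q + 16q^2$ for the 27 lines.
\end{example}

\subsection{Coxeter groups}

For the rest of this section, $W$ is a finite Coxeter group of rank $n$
and $V$ is its complexified geometric representation, with the invariant
bilinear form $(\cdot,\cdot)$. We take $\sigma$ to be a real orthogonal
transformation. Roots have unit length, so $\sigma$ permutes them.

If $\zeta$ is real, we replace $\sigma$ by $\zeta\sigma$, which does not
change the $W$-set $X$. Then $\sigma$ fixes a real regular vector $\rho$
and permutes the simple roots of the chamber of $\rho$.

\begin{defn} \rm
We call $\sigma$ \emph{quadratic} if it has at most two distinct
eigenvalues. It is of \emph{real type} if $\zeta = 1$ and of \emph{complex
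type} if $\zeta \notin \RR$. It is \emph{exceptional} if it is of real type
and exchanges two simple reflections whose product has even order at least
four.
\end{defn}

Thus real type means a diagram automorphism of order at most two, and the
exceptional ones are those which reverse a component of type $F_4$ or
$I_2(2k)$, $k \ge 2$. In complex type we have $V = E \oplus \overline{E}$,
and $E$ is isotropic because $\zeta^2 \ne 1$. Regularity is then automatic,
since no real hyperplane contains $E$.

\begin{theorem} \label{thm:main}
Let $W$ be a finite Coxeter group and let $\sigma$ be a real orthogonal
transformation which normalizes $W$ and has a regular eigenspace $E$.
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] Equation {\rm (\ref{eq:eigen})} holds if and only if
$\sigma$ is quadratic.
\item[{\rm (b)}] If $\sigma$ is quadratic and not exceptional, then
$\ell_\T(x) = \cd(x)$ for all $x \in X$. Consequently $H$ is dividing, and
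\[ X_\T(q) = \prod_{i \in I} (1+e_iq), \qquad
W_\T(q) = X_\T(q) \, \sum_{h \in H} q^{\dim E - \dim (E \cap \Fix(h))}. \]
\end{itemize}
\end{theorem}

The proof needs a localization lemma. For a subspace $F \subseteq E$, the
pointwise stabilizer $W_F$ is a parabolic subgroup normalized by $\sigma$.

\begin{lemma} \label{lem:local}
The set of $x \in X$ with $F \subseteq E_x$ is the $W_F$-orbit of $x_0$.
\end{lemma}

\noindent
\emph{Proof.}
The orbit clearly lies in this set. Suppose that $F \subseteq E_x = wE$.
The element $p = w \theta w^{-1} \theta^{-1}$ of $W$ fixes $F$ pointwise,
and $E_x = \Fix(p\theta)$. By Fact \ref{fact:springer} (a), applied to
$W_F$, the space $E_x$ lies in the union of the $W_F$-translates of $E$.
Having the same dimension, it is one of them.
\qed

\bigskip
\noindent
\emph{Proof of Theorem \ref{thm:main}.}
(a) We use Theorem \ref{thm:eigen}. Suppose that $\zeta \notin \RR$, so
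that $\overline{E} \subseteq N$. The condition at $v=0$ forces $N =
\overline{E}$. Conversely, if $N = \overline{E}$, then complex conjugation
exchanges $E \cap V_v$ and $N \cap V_v$, because $V_v$ is spanned by roots.

Suppose that $\zeta = 1$. For $v \in E$, the map $\sigma$ permutes the
simple roots of $W_v$ determined by $\rho$. They form a basis of $V_v$, and
$\dim (E \cap V_v)$ is the number of orbits on this basis. So the condition
holds if $\sigma^2 = 1$. If $\sigma^2 \ne 1$, take an orbit of at least
three simple roots of $W$ and let $v$ be the sum of the fundamental weights
of the other simple roots. Then $\dim (E \cap V_v) = 1$ and $\dim (N \cap
V_v) \ge 2$.

(b) For $t \in \T$ we have $E \cap E_{tx} \supseteq E \cap E_x \cap
\Fix(t)$. Hence $\cd(tx) \le \cd(x)+1$, and so $\cd(x) \le \ell_\T(x)$. We
prove the reverse inequality by induction on the rank of $W$. Let $x \ne
x_0$ and $F = E \cap E_x$.

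Assume first that $F \ne 0$. By Lemma \ref{lem:local}, $x$ lies in the
$W_F$-orbit of $x_0$. Let $U \ne V$ be the span of the roots of $W_F$. We
have $E = (E \cap U) \oplus (E \cap U^\perp)$. The second summand contains
$F$, and it lies in $E_x$ because $W_F$ fixes it. Hence
\begin{equation} \label{eq:flat}
F = E \cap U^\perp \quad \text{and} \quad \cd(x) = \dim (E \cap U).
\end{equation}
The restriction of $\sigma$ to $U$ is quadratic for $W_F$, with regular
eigenspace $E \cap U$. It is not exceptional. Indeed, in real type $W_F =
W_v$ for a real vector $v \in F$, and $W_v$ is a standard parabolic subgroup
for the chamber containing $v + \varepsilon \rho$, for small $\varepsilon >
0$. This chamber is $\sigma$-stable, so it is the image of the chamber of
$\rho$ under an element of $H$. The induction hypothesis now gives
$\ell_\T(x) \le \dim(E \cap U) = \cd(x)$.

Assume next that $F = 0$. We must show that $\ell_\T(x) \le \dim E$.

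In complex type we have $V = E \oplus E_x$. Take any root $\alpha$, with
reflection $t$, and write $\alpha = u - u'$ with $u \in E$ and $u' \in E_x$.
Since $u$ and $u'$ are isotropic, $(\alpha,\alpha) = -2(u,u') =
-2(\alpha,u')$. Thus $u \ne 0$ and $t(u') = u' + \alpha = u$. It follows
that $E \cap E_{tx} \ne 0$. By the previous case $\ell_\T(tx) \le \dim E -
1$, which gives the claim.

In real type, $F=0$ implies $2 \dim E \le n$, so $\sigma$ fixes no simple
root. Both $\ell_\T$ and $\dim E$ are additive over $\sigma$-stable direct
factors. We may therefore assume that $\sigma$ is transitive on the
components of the Coxeter diagram. Since $\sigma$ is not exceptional, three
cases remain.
\begin{itemize}
\itemsep=0pt
\item $W = P \times P$, with the factors exchanged. The first factor is
transitive on $X$, and each of its elements is a product of at most ${\rm
rank}(P) = \dim E$ reflections, by Carter's lemma.
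\item $W$ is of type $I_2(m)$ with $m$ odd. Then $-\sigma$ is a reflection
of $W$, and any two reflections of $W$ are conjugate by a reflection.
\item $W = S_{2k+1}$ and $\dim E = k$. Then $-\sigma$ is the longest element,
and $X$ is the set of matchings with $k$ arcs on $2k+1$ points. The arcs of
$x$ can be created one at a time, each with at most one transposition,
without disturbing those created earlier.
\end{itemize}
This proves $\ell_\T = \cd$. The two formulas follow from part (a), Fact
\ref{fact:springer} (b) and the Shephard--Todd--Solomon formula for $H$.
\qed

\begin{corollary} \label{cor:class}
Let $w \in W$ be the longest element, or an element with exactly two
distinct eigenvalues, both nonreal. If $d$ is the order of $w$ and $X$ is
its conjugacy class, then
\[ X_\T(q) \ = \ \prod_{i: \ d \, \nmid \, e_i+1} (1+e_iq). \]
\end{corollary}

\noindent
\emph{Proof.}
In both cases $w$ has a regular eigenspace whose eigenvalue $\zeta$ has
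order $d$, and $f_i \circ \theta = \zeta^{-e_i-1} f_i$. The longest element
is central in types $F_4$ and $I_2(2k)$, so Theorem \ref{thm:main} (b)
applies.
\qed

\begin{example} \label{ex:table} \rm
The table lists instances of Theorem \ref{thm:main} (b). The groups $H$ are
identified by Fact \ref{fact:springer} (b) and named as in \cite{ST}.
\[ \begin{array}{l|l|l|l}
\text{type} & W & H & e_i, \ i \in I \\ \hline
\text{real} & S_n & B_{\lfloor n/2 \rfloor} &
\text{the even numbers in } [1,n-1] \\
& D_n & B_{n-1} & n-1 \\
& E_6 & F_4 & 4, 8 \\ \hline
\text{complex} & B_{2k} & G(4,1,k) & 1, 5, 9, \dots, 4k-3 \\
& D_{2k} & G(4,2,k) & 1, 5, 9, \dots, 4k-3 \\
& F_4 & G_5; \ G_8 & 1, 7; \ \ 1, 5 \\
& H_4 & G_{16}; \ G_{20}; \ G_{22} & 1, 11; \ \ 1, 19; \ \ 1, 29 \\
& E_6 & G_{25} & 1, 4, 7 \\
& E_8 & G_{31} & 1, 13, 17, 29 \\
& E_8 & G_{32} & 1, 7, 13, 19
\end{array} \]
In real type $H$ is a Coxeter group, so it is quasi-modular in the sense of
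\cite[Definition 4.1]{AR}. The first two rows contain \cite[Theorem 4.3]{AR}
and \cite[Example 4.2 (a)]{AR}, as far as quasi-modularity is concerned.
\end{example}

\begin{remark} \rm
The exceptional cases must be excluded. For the reversal of $F_4$ or
$I_2(2k)$, the group $H$ is generated by the longest elements of the
$\sigma$-orbits of simple reflections, and these are even. So $1+q$ divides
$X_\T(q)$, by Lemma \ref{lem:nec} (b). It does not divide the product in
(\ref{eq:eigen}), since $\sigma$ fixes the quadratic invariant.
\end{remark}

\subsection{The structure of the order}

The basic structural properties of $\Abs(W)$ also carry over. Let $\lL_E$
be the intersection lattice of the arrangement cut out on $E$ by the
reflecting hyperplanes, ordered by reverse inclusion, and let $\mu$ be its
M\"obius function.

\begin{proposition} \label{prop:structure}
Let $\sigma$ be quadratic and not exceptional.
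\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] The poset $\Abs(X)$ is graded of rank $|I|$.
\item[{\rm (b)}] The map $x \mapsto E \cap E_x$ from $\Abs(X)$ to $\lL_E$
preserves order and rank.
\item[{\rm (c)}] In complex type, its fiber over $F \in \lL_E$ has exactly
$|\mu(E,F)|$ elements.
\end{itemize}
\end{proposition}

\noindent
\emph{Proof.}
(a) Let $\cd(x) < |I|$ and $F = E \cap E_x$. Since $|I| = \dim N \le \dim E$,
the subspaces $U_1 = E + E_x$ and $U_2 = F^\perp$ are proper. If a root
$\alpha$, with reflection $t$, lies in neither, then $E \cap E_{tx} = F \cap
\alpha^\perp$ and $tx$ covers $x$. In complex type $U_1 = U_2$, so there is
such a root.

In real type we may treat $\sigma$-stable direct factors separately. A
factor $P \times P$ with its halves exchanged contributes the graded poset
$\Abs(P)$, so we may assume that $W$ is irreducible. Suppose that the root
system $\Phi$ lies in $U_1 \cup U_2$. The nonempty sets $\Phi \setminus U_1$
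and $\Phi \setminus U_2$ are then orthogonal, since otherwise reflecting a
root of one in a root of the other gives a root outside $U_1 \cup U_2$. But
the span of $\Phi \setminus U_1$ is stable under all reflections, and so is
$V$. This is a contradiction.

(b) The image lies in $\lL_E$ by (\ref{eq:flat}), and rank is preserved by
Theorem \ref{thm:main}. If $tx$ covers $x$, then the inclusion $E \cap
E_{tx} \supseteq E \cap E_x \cap \Fix(t)$ is an equality, by dimension.

(c) For $h \in H$ we have $\det(h) = |\det(h|_E)|^2 = 1$, so
$(-1)^{\cd(wx_0)} = \det(w)$. If $F \ne E$, then $W_F$ contains a reflection,
and Lemma \ref{lem:local} gives $\sum_{x: \, F \subseteq E_x} (-1)^{\cd(x)}
= 0$. Thus the signed fiber sizes satisfy the recursion which defines $\mu$.
\qed

\begin{remark} \rm
(a) Part (c) makes $X_\T(q)$ the Poincar\'e polynomial of $\lL_E$. In complex
type one can therefore derive the product formula a second time from the
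equality $\ell_\T = \cd$, using the factorization theorem of Orlik and
Solomon \cite{OS} and the results of \cite{DL, LS} on the hyperplanes and
codegrees of $H$.

(b) Gradedness fails for general actions, which answers \cite[Question
3.16]{AR}. Let $a,b,c$ be a basis of $X = \FF_2^3$, and let the five
reflections of $A_1^5$ act as the translations by $a$, $b$, $c$, $a+c$ and
$b+c$. Then $c$ is a maximal element of rank one, while $a+b$ has rank two.
\end{remark}

\section{An application to permutation groups}
\label{sec:perm}

This section answers Question \ref{que:main} for transitive subgroups of
$W = S_n$, whose exponents are $1,\dots,n-1$. For a permutation group $G$,
we write $G^+$ for its subgroup of even permutations. The group $B_k$ is
embedded in $S_{2k}$ as the stabilizer of a perfect matching, so that
$B_k^+$ is a copy of $D_k$.

\begin{theorem} \label{thm:trans}
A transitive subgroup $H$ of $S_n$ is dividing if and only if it is
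conjugate to one of the following groups.
\[ \begin{array}{l|l|l}
H & n & X_\T(q) \\ \hline
S_n & n \ge 1 & 1 \\
S_n^+ & n \ge 3 & 1+q \\
B_k & 2k \ge 4 & \prod_{i=1}^{k-1} (1+2iq) \\
B_k^+ & 2k \ge 4 & (1+q) \prod_{i=1}^{k-1} (1+2iq) \\
PGL_2(5) & 6 & 1+5q \\
GL_3(2) & 7 & (1+q)(1+2q)(1+4q) \\
AGL_3(2) & 8 & (1+q)(1+2q)(1+4q)
\end{array} \]
\end{theorem}

Call a permutation \emph{short} if it is a transposition, a 3-cycle or a
double transposition. The number $\delta(H)$ depends only on the short
elements of $H$. We use the following classification, due to Huffman
\cite[Theorem 2.1]{Huffman}; see also \cite{LM}.

\begin{fact} \label{fact:huffman}
A transitive subgroup of $S_m$ generated by short elements is conjugate to
one of $S_m$, $S_m^+$, $B_{m/2}$, $B_{m/2}^+$, or to one of the four
sporadic groups $I_2(5)$, $PSL_2(5)$, $GL_3(2)$, $AGL_3(2)$, for $m = 5, 6,
7, 8$ respectively.
\end{fact}

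The four sporadic groups are even. Their short elements are $5$, $15$, $21$
and $42$ double transpositions, respectively, and modulo these groups the
transpositions fall into classes of size $2$, $3$, $3$ and $4$. Modulo
$B_k^+$, the $k$ transpositions of $B_k$ form one class and the others form
classes of size two. This gives the following values.
\begin{equation} \label{eq:values}
\begin{array}{c|cccccc}
G & S_m^+ & B_k^+ & I_2(5) & PSL_2(5) & GL_3(2) & AGL_3(2) \\ \hline
|G| & m!/2 & 2^{k-1} k! & 10 & 60 & 168 & 1344 \\
\delta(G) & \binom{m}{2} - 1 & k^2-1 & 5 & 10 & 14 & 21
\end{array}
\end{equation}

Let $g(d)$ be the maximum of $\prod_{j \in J} (1+j)$ over all sets $J$ of
positive integers with sum $d$. By Lemma \ref{lem:nec}, every dividing
subgroup of $S_n$ satisfies
\begin{equation} \label{eq:bound}
|H| \ \le \ g(\delta(H)).
\end{equation}

\begin{lemma} \label{lem:g}
{\rm (a)} For $0 \le a \le M$ we have $g\big(\binom{M}{2} + a\big) =
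(M+1)!/(M+1-a)$. In particular, $g$ is increasing.

{\rm (b)} For all $a, b \ge 0$ we have $g(a+b) \le g(a) \, g(b)$.

{\rm (c)} For every group $G$ in {\rm (\ref{eq:values})}, with $m, k \ge 2$,
and every $r \ge 2$, we have $g(r \delta(G)) < r \, |G|^r$.
\end{lemma}

\noindent
\emph{Proof.}
We regard $0$ as a member of every set, which changes neither sums nor
products.

(a) Suppose that $J$ omits at least two positive integers below its maximum.
Let $i$ be the smallest and $j$ the largest of them. Replacing $i-1$ by $i$
and $j+1$ by $j$ preserves the sum and increases the product. So an optimal
set is an initial interval with at most one element removed, and the formula
follows.

(b) Let $a, b \ge 1$ and let $J$ have sum $a+b$. Choose $J_1 \subseteq J$
with sum $a-u$, where $u \ge 0$ is as small as possible, and let $J_2$
consist of the remaining positive elements. We may assume that $u > 0$. Let
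$j = \min J_2$ and let $p \ge 0$ be least with $(p+1)u \notin J_1$. If $0
\le i \le p$ and $j > iu$, then exchanging $iu$ for $j$ increases the sum of
$J_1$; by the choice of $u$ it increases it by more than $u$, so $j >
(i+1)u$. By induction, $j > (p+1)u$. Now replace $pu$ by $(p+1)u$ in $J_1$,
and $j$ by $j-u$ in $J_2$. The new sets have sums $a$ and $b$. The total
product has not decreased, because $j-u > pu$.

(c) Put $d = \delta(G)$. Write $r$ as a sum of threes and at most two twos.
By (b), it suffices to prove that
\begin{equation} \label{eq:23}
g(2d) < 2|G|^2 \qquad \text{and} \qquad g(3d) \le |G|^3.
\end{equation}
For $G = S_m^+$ this follows from (b), since $g(d) = |G|$. For the sporadic
groups, the pairs $(g(2d), g(3d))$ are $(5!, 6!)$, $(7!/2, 9!/7)$, $(8!,
10!/4)$ and $(10!/4, 12!/4)$, and they satisfy (\ref{eq:23}).

Let $G = B_k^+$. By (a), $g(2d) = (2k+1)!/(k+3)$. The ratio $g(2d)/|G|^2$
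equals $3/2$ for $k=2$, and passing from $k$ to $k+1$ multiplies it by
\[ \frac{(2k+3)(k+3)}{(2k+2)(k+4)} \ \le \ 1. \]
The second inequality of (\ref{eq:23}) reads $60 \le 4^3$ for $k=2$ and
$8064 \le 24^3$ for $k=3$. For $k \ge 4$, put $p = \lceil k/2 \rceil$. Then
$\binom{2k+p}{2} - 3d \ge \binom{p}{2} - 2p + 3 \ge 0$, so $g(3d) \le
(2k+p)!$. The inequality $(2k+p)! \le |G|^3$ reads $10! \le 192^3$ for $k=4$
and $13! \le 1920^3$ for $k=5$, and both are true. Passing from $k$ to $k+2$
multiplies its left side by at most $(3k+3)^5$, and its right side by at
least $64(k+1)^6$, which is larger.
\qed

\begin{lemma} \label{lem:short}
Let $H$ be a transitive dividing subgroup of $S_n$, where $n \ge 2$. Then
the subgroup $H_0$ generated by the short elements of $H$ is transitive.
\end{lemma}

\noindent
\emph{Proof.}
By (\ref{eq:bound}) we have $\delta(H) > 0$, so $H_0$ is a nontrivial normal
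subgroup. Its orbits $\Omega_1,\dots,\Omega_r$ are permuted transitively by
$H$ and have a common size $m \ge 2$. In particular, $|H| \ge r|H_0|$.
Assuming $r \ge 2$, we will show that $g(\delta(H)) < r|H_0|$, contrary to
(\ref{eq:bound}).

Let $G_i$ be the group induced by $H_0$ on $\Omega_i$, and let $K_i$ be the
group of elements of $H_0$ supported on $\Omega_i$. Then $K_i$ is normal in
$G_i$, and the pairs $(G_i, K_i)$ are conjugate under $H$. Each $G_i$ is a
copy of one group $G$ from Fact \ref{fact:huffman}. A short element of $H$
either lies in some $K_i$ or is a \emph{link}, that is, a product of two
transpositions supported on different orbits.

Suppose first that $K_i \supseteq G_i^+$. Let $2^s$ be the index of $Q =
\prod_i G_i^+$ in $H_0$. We have $\delta(Q) = r\delta(G^+)$, and we claim
that $\delta(H) \le \delta(Q) + s$. This is clear if $G = G^+$. Otherwise,
the transpositions of $G_i$ form a single class $\tau_i$ modulo $Q$. A short
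element of $H_0 \setminus Q$ is a transposition or a link. So on passing from
$Q$ to $H_0$, the only classes which can merge are $\tau_1,\dots,\tau_r$ and
the class of the identity. The $\tau_i$ generate the elementary abelian group
$(\prod_i G_i)/H_0$, of order $2^{r-s}$. Hence at least $r-s$ of them stay
distinct and nontrivial, which proves the claim. Since $g(1) = 2$, Lemma
\ref{lem:g} gives
\[ g(\delta(H)) \ \le \ 2^s g(r \delta(G^+)) \ < \ 2^s r \, |G^+|^r \ = \
r|H_0|. \]

Suppose now that $K_i \not\supseteq G_i^+$. Then links exist, so $G$ contains
a transposition and is $S_m$, or $B_k$ with $k \ge 2$. In the latter case
$G_i$ is not generated by transpositions, so $K_i$ contains a double
transposition which exchanges two arcs of the matching. Its conjugates
generate $B_k^+$, which is excluded. Thus $G = S_m$ with $m \ge 3$, and
either $K_i$ is trivial, or $m=4$ and $|K_i| = 4$.

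If $\Omega_i$ were linked to two different orbits, we could conjugate the two
links so that their transpositions on $\Omega_i$ do not commute. Their
commutator would be a 3-cycle in $K_i$, which is impossible. So the orbits are
linked in pairs, and $H_0$ is a direct product of $r/2$ copies of a group $L$
acting on a pair. If $K_i$ is trivial, then $|L| = m!$ and the transpositions
inside the two orbits form $\binom{m}{2}$ classes of size two, so $\delta(L)
= \binom{m}{2}$. Otherwise $|L| = 96$ and they form three classes of size
four, so $\delta(L) = 9$. In both cases $g(\delta(L)) \le |L|$. Lemma
\ref{lem:g} (b) gives $g(\delta(H)) \le |H_0|$, as required.
\qed

\bigskip
\noindent
\emph{Proof of Theorem \ref{thm:trans}.}
We first verify the table. The row for $B_k$ is a case of Corollary
\ref{cor:class}, and the rows for $S_n^+$ and $B_k^+$ follow from Lemma
\ref{lem:constr} (b). The group $PGL_2(5)$ has index six and the same short
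elements as $PSL_2(5)$, so five of its cosets have length one. The last two
groups are even and have index $30$. The alternating group is doubly
transitive on their $15$ even cosets \cite[Section 7.7]{DM}, so the $14$
nontrivial ones all have length two. Seven odd cosets have length one, by
(\ref{eq:values}), and the other eight must have length three. This gives
$1+7q+14q^2+8q^3$, as claimed.

Conversely, let $H$ be transitive and dividing, with $n \ge 2$. By Lemma
\ref{lem:short}, $H_0$ appears in Fact \ref{fact:huffman}, and $H$ lies in its
normalizer. For $n \le 4$, all overgroups of such an $H_0$ are in the table.
The same is clear if $H_0 \supseteq S_n^+$. If $H_0$ is $B_k$ or $B_k^+$ with
$k \ge 3$, then the arcs of the matching are the fixed sets of the point
stabilizers in $H_0$, so $H \subseteq B_k$. The groups $GL_3(2)$ and
$AGL_3(2)$ are self-normalizing, and the normalizers of $I_2(5)$ and
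$PSL_2(5)$ are $AGL_1(5)$ and $PGL_2(5)$.

It remains to exclude $I_2(5)$, $AGL_1(5)$ and $PSL_2(5)$. For each of them
the coefficient of $q$ in $X_\T(q)$ is five. The first and third are even, so
Lemma \ref{lem:nec} would force $X_\T(q) = (1+q)(1+4q)$, whereas their index
is $12$. The second has index six, and $1+5q$ does not divide $(S_5)_\T(q)$.
\qed

\begin{corollary} \label{cor:prim}
The dividing maximal subgroups of $S_n$, for $n \ge 3$, are the conjugates of
$S_n^+$, of $S_{n-1}$, of $B_{n/2}$ for $n$ even, and of $PGL_2(5)$ for
$n=6$.
\end{corollary}

\noindent
\emph{Proof.}
These groups are maximal and dividing, and the remaining proper subgroups in
Theorem \ref{thm:trans} lie properly in $S_n^+$. So we need only exclude
$H = S_a \times S_b$ with $a, b \ge 2$. Consider the weakly decreasing sequence
in which $\log(1+j)/j$ occurs $j$ times, for $j = 1, 2,\dots$, and let
$\Lambda(d)$ be the sum of its first $d$ terms. Then $\log g(d) \le
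\Lambda(d)$ and $\Lambda\big(\binom{a}{2}\big) = \log a!$. The first term
exceeds all others, so $\Lambda(d+d') < \Lambda(d) + \Lambda(d')$ for $d, d'
\ge 1$. Since $\delta(H) = \binom{a}{2} + \binom{b}{2}$, we get
$g(\delta(H)) < a! \, b!$, contrary to (\ref{eq:bound}).
\qed

\section{Remarks on intransitive subgroups}
\label{sec:remarks}

By Lemma \ref{lem:constr} (a), a subgroup of $S_k$ is dividing in $S_k$ if
and only if it is dividing in $S_n$, for any $n \ge k$. Hence Theorem
\ref{thm:trans} classifies all dividing subgroups with a single nontrivial
orbit.

Our argument does not treat all groups with several nontrivial orbits. The
bound (\ref{eq:bound}) is far from tight for $B_k$ when $k$ is large. It
therefore leaves room for a product $B_k \times K$, where $K$ acts on further
points and has no short elements.

\begin{question}
Does some dividing subgroup of a symmetric group have two nontrivial orbits?
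\end{question}

\end{document}
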